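\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\VkZp}{\mathcal{V}_k\text{-}\mathbb{Z}_p}
\newcommand{\pow}{\mathrm{pow}_k\,}
\newcommand{\lvl}{\mathrm{lvl}_k\,}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\str}[1]{\mathbb{#1}}
\newcommand{\wt}{\mathfrak{w}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\lc}{lc}
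\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\PCSP}{PCSP}

\title{Short Proofs of the Minion Descriptions\\ of Higher-Level Relaxations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barto, Hadek, and Zhuk proved two theorems about hierarchies of relaxations for the constraint satisfaction problem. The $k$-th level of any minion relaxation is again described by a minion, and the $k$-th level of the $\Zp$ relaxation is equivalent to an SDP-like relaxation with vectors over $\Zp$. We give short, self-contained proofs of both.

For the first, we show that the objects of the $k$-th level minion can be multiplied, after which one line verifies every constraint. For the second, we read a vector solution as a list of first-level solutions and obtain the list by Lagrange interpolation. This avoids Gram representations of multilinear forms, and it also covers disconnected instances.
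\end{abstract}

\section{Introduction}

An instance of the constraint satisfaction problem (CSP) asks for values of finitely many variables subject to local restrictions. A standard way to refute an instance is to show that a relaxed version of it has no solution. Arc consistency relaxes a value to a nonempty set of values, linear programming relaxes it to a probability distribution, and the $\Zp$ relaxation to a formal combination of values whose coefficients sum to $1$ modulo~$p$. Each of these has higher levels, which relax the joint values of $k$ variables at a time.

The basic relaxations are described by algebraic objects called minions. Barto, Hadek, and Zhuk~\cite{BHZ} discovered that the higher levels have such descriptions too. Their paper has two main results, one for arbitrary minions and one specific to $\Zp$. We reprove both directly from the definitions.

\subsection{Minion descriptions}

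The $k$-th level of the relaxation given by a minion $\cR$ tries to solve in $\cR$ the saturated power $\pow\cD$ of a Label Cover instance $\cD$. The first result \cite[Theorem~3.3]{BHZ}, our Theorem~\ref{thm:levels}, says that for connected $\cD$ this succeeds exactly when $\cD$ itself is solvable in a minion $\lvl\cR$. An object of $\lvl\cR$ consists of a solution to some saturated power, together with a ``row'' derived from that solution.

The original proof chooses a witness for each row and builds an assignment from the witnesses. It reduces the constraints of $\pow\cD$ to two generating families and checks each family by its own chain of equalities. We use the same assignment, but observe that it does not depend on the witnesses: any $k$ rows have a well-defined product (Lemma~\ref{lem:product}). A single identity for this product then gives all the constraints at once.

\subsection{Vector relaxation}

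The second result \cite[Theorem~4.4]{BHZ}, our Theorem~\ref{thm:vectors}, has the harder proof, and it is here that we save the most. It says that the $k$-th level of the $\Zp$ relaxation accepts exactly when one can attach vectors in $\Zp^N$ to the points of $\cD$, subject to summation and orthogonality conditions.

To find the vectors, the original proof turns a $k$-th level solution into a $k$-linear form and factors out its radical. It identifies a distinguished element of the quotient and extends a total symmetry property to that element. It then represents the form on a complementary subspace as a Gram tensor, by an induction over subsets of a basis. Finally, it adjusts the dimension so that the distinguished element can be sent to the all-ones vector.

We look for the $N$ coordinates instead of the vectors. In any one coordinate, a vector solution is just a solution of the \emph{first} level. So we need to write a $k$-th level solution, viewed as a linear functional $L$ on polynomials, as a sum of evaluations at first-level solutions. Solve the first-level linear system, and let $\hat e$ be the solution whose free variables have the values $e\in\{0,1\}^n$. If $\chi_e$ denotes the Lagrange basis of the cube, then
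\[
L(g)=\sum_{e\in\{0,1\}^n}L(\chi_e)\,g(\hat e)\qquad\text{whenever }\deg g\le k .
\]
This formula is the whole construction. The summation conditions hold in each coordinate separately, and the all-ones vector is the value of the polynomial $1$. Radicals, total symmetry, and Gram tensors do not appear. We also remove the connectedness assumption, which is described in~\cite{BHZ} as inessential but is kept there to avoid further technical work.

\subsection{Ideas and earlier work}

The two theorems, the definitions behind them, and the assignments in the proof of Theorem~\ref{thm:levels} are due to~\cite{BHZ}. So are the passage from vectors to a $k$-th level solution by weights of products, and the device of realizing a coefficient by repeating a coordinate. Our free variables play the role of the basis chosen there.

The functionals $L$ are the \emph{designs} of Nullstellensatz proof complexity; see Buss~\cite{Buss}. Their connection with lifted linear systems is well known~\cite{BG,CGP}, and Lemma~\ref{lem:designs} is its version for saturated powers. The coefficients $L(\chi_e)$ are familiar from the Sherali--Adams and Lasserre hierarchies~\cite{Laurent}. Lists of assignments whose errors cancel modulo $2$ were studied by Khot and Saket~\cite{KS} as satisfaction \emph{in superposition}. A close relative of the case $k=p=2$ of Lemma~\ref{lem:interpolation} is the decomposition of pseudo-quadratic matrices by Huang~\cite[Lemma~2.8]{Huang}. None of these results is assumed below.

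\section{Preliminaries}

We keep the terminology of~\cite{BHZ}. Throughout, $k\ge1$ is an integer and $p$ is a prime.

\begin{defin}[LC instance]
A \emph{Label Cover (LC) instance} $\cD$ has a finite set $X$ of variables, a finite domain $\cD_x$ for each $x\in X$, and finitely many constraints $x=\alpha(y)$ with $\alpha\colon\cD_y\to\cD_x$. Its \emph{points} are the pairs $xa$ with $a\in\cD_x$. It is \emph{discrete} if there are no constraints, and \emph{connected} if the graph on $X$ with one edge for each constraint is connected.
\end{defin}

Both theorems are trivial for $X=\emptyset$, so we assume that $X$ is nonempty.

\begin{defin}[Minion]
A \emph{minion} $\cR$ is a functor from finite sets to sets. We write $\cR^{(A)}$ for its value on $A$. For $\alpha\colon A\to B$ and $r\in\cR^{(A)}$, we write $\alpha\cdot r\in\cR^{(B)}$ for the image of $r$ under the \emph{minor map} $\cR^{(\alpha)}$. Thus $\id\cdot r=r$ and $\alpha\cdot(\beta\cdot r)=(\alpha\beta)\cdot r$.

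A \emph{solution to $\cD$ in $\cR$} is a family of elements $r_x\in\cR^{(\cD_x)}$ with $r_x=\alpha\cdot r_y$ for each constraint $x=\alpha(y)$.
\end{defin}

The $\Zp$ relaxation corresponds to the minion $\cZ_p$. The set $\cZ_p^{(A)}$ consists of the functions $f\colon A\to\Zp$ whose values sum to $1$, and $(\alpha\cdot f)(b)=\sum_{a\in\alpha^{-1}(b)}f(a)$.

For $\sigma\colon[k]\to[k]$ and a $k$-tuple $\bar a$, we put $\sigma^*(\bar a)=\bar a\circ\sigma=a_{\sigma(1)}\dots a_{\sigma(k)}$. The symbol $\delta_{ab}$ is $1$ if $a=b$ and $0$ otherwise.

\section{Higher levels}

\subsection{Saturated power of an LC instance}

From now on, the trivial equations $x=\id(x)$ are counted among the constraints of every instance. This does not change its solutions.

\begin{defin}[Saturated power]
The instance $\pow\cD$ has a variable $\bar x$ with domain $\cD_{x_1}\times\dots\times\cD_{x_k}$ for each $\bar x\in X^k$. Its constraints are
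\begin{enumerate}
\item[(1)] $\bar x=(\alpha_1\times\dots\times\alpha_k)(\bar y)$, whenever each $x_i=\alpha_i(y_i)$ is a constraint of $\cD$;
\item[(2)] $\bar x=\sigma^*(\bar y)$, whenever $\sigma\colon[k]\to[k]$ and $\bar x$ is the variable $\bar y\circ\sigma$.
\end{enumerate}
\end{defin}

Constraints of both types have the form
\begin{equation}\label{eq:general}
\bar x=\gamma(\bar y),\qquad \gamma=(\alpha_1\times\dots\times\alpha_k)\circ\sigma^*,
\end{equation}
where each $x_i=\alpha_i(y_{\sigma(i)})$ is a constraint of $\cD$.

\subsection{Levels of a minion}

The following is \cite[Definition~3.2]{BHZ}, with a name given to the witnesses that occur in it.

\begin{defin}[Level]
Let $\cR$ be a minion. A \emph{fixed part} is a pair $(\cE,s)$, where $\cE$ is a discrete LC instance, with variable set $Y$ say, and $s$ is a solution to $\pow\cE$ in $\cR$. A \emph{probe into $A$} is a variable $z\in Y$ together with a map $\beta\colon\cE_z\to A$. We denote it by $\beta$ alone. Its \emph{row} is the family
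\[
\row(\beta)=\bigl((\beta\times\id\times\dots\times\id)\cdot s_{z\bar y}\bigr)_{\bar y\in Y^{k-1}} .
\]
The set $(\lvl\cR)^{(A)}$ consists of the triples $(\cE,s,\omega)$ in which $(\cE,s)$ is a fixed part and $\omega$ is the row of some probe into $A$. The minor map of $\alpha\colon A\to B$ keeps the fixed part and applies $\alpha\times\id\times\dots\times\id$ to each entry of $\omega$. In other words,
\begin{equation}\label{eq:minor}
\alpha\cdot(\cE,s,\row(\beta))=(\cE,s,\row(\alpha\beta)).
\end{equation}
\end{defin}

\begin{thm}\label{thm:levels}
Let $\cR$ be a minion and $\cD$ a connected LC instance. Then
\[
\pow\cD\text{ has a solution in }\cR\iff\cD\text{ has a solution in }\lvl\cR .
\]
\end{thm}

The proof is in Section~\ref{sec:proof} and is independent of the next section.

\section{Vector relaxation}

\subsection{Vector minion}

We regard $\Zp^N$ as a ring under the coordinatewise product $\odot$. The \emph{weight} $\wt(\vc u)\in\Zp$ of a vector is the sum of its coordinates.

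\begin{defin}[Vector minion]
An element of $(\VkZp)^{(A)}$ is a triple $(V,\vc i,\vc v)$, with $V$ a subspace of some $\Zp^N$, $\vc i\in V$, and $\vc v\colon A\to V$, such that
\begin{itemize}
\item[(i)] $\vc i$ is the all-ones vector and $\wt(\vc i)=1$;
\item[(s)] $\sum_{a\in A}\vc v(a)=\vc i$;
\item[(q)] $\wt\bigl((\vc v(a)\odot\vc v(b)-\delta_{ab}\vc v(a))\odot\vc u_1\odot\dots\odot\vc u_{k-2}\bigr)=0$ for all $a,b\in A$ and $\vc u_1,\dots,\vc u_{k-2}\in V$.
\end{itemize}
The minor map of $\alpha$ keeps $(V,\vc i)$ and replaces $\vc v$ by $b\mapsto\sum_{a\in\alpha^{-1}(b)}\vc v(a)$.
\end{defin}

The cases $a\ne b$ and $a=b$ of (q) are conditions (o) and (p) of \cite[Definition~4.1]{BHZ}. For $k=1$, condition (q) is void. It passes to minors by summing over $a$ and $b$ in two fibers of $\alpha$.

\begin{thm}\label{thm:vectors}
Let $\cD$ be an LC instance, connected or not. Then
\[
\pow\cD\text{ has a solution in }\cZ_p\iff\cD\text{ has a solution in }\VkZp .
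\]
\end{thm}

We show that each side is equivalent to the existence of a design.

\subsection{Designs}

Let $\Zp[t]$ be the polynomial ring with one indeterminate $t_{xa}$ for each point of $\cD$. Put $h_x=\sum_{a\in\cD_x}t_{xa}$ and $t_{\bar x\bar a}=t_{x_1a_1}\cdots t_{x_ka_k}$. The \emph{linear axioms} are the polynomials
\[
h_x-1\quad(x\in X),\qquad\quad
t_{xa}-\sum_{b\in\alpha^{-1}(a)}t_{yb}\quad(x=\alpha(y)\text{ a constraint},\ a\in\cD_x).
\]
Their common zeros are exactly the solutions to $\cD$ in $\cZ_p$. The \emph{quadratic axioms} are
\[
t_{xa}t_{xb}-\delta_{ab}t_{xa}\qquad(x\in X,\ a,b\in\cD_x).
\]

\begin{defin}[Design]
Let $I_k$ be the linear span of the linear axioms multiplied by monomials of degree at most $k-1$ and the quadratic axioms multiplied by monomials of degree at most $k-2$. A \emph{design} for $\cD$ is a linear map $L\colon\Zp[t]\to\Zp$ that vanishes on $I_k$ and has $L(1)=1$.
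\end{defin}

We write $\equiv$ for congruence modulo $I_k$. In a product of at most $k$ affine polynomials, we may change a factor by a linear combination of linear axioms, or replace $t_{xa}t_{xb}$ by $\delta_{ab}t_{xa}$, without changing the congruence class.

\begin{lem}\label{lem:designs}
The instance $\pow\cD$ has a solution in $\cZ_p$ if and only if $\cD$ has a design.
\end{lem}

\begin{proof}
$(\Rightarrow)$ Let $f$ be a solution. By the type (2) constraints for permutations, $T(t_{\bar x\bar a})=f_{\bar x}(\bar a)$ is a well-defined linear functional on homogeneous polynomials of degree $k$. The constraints $\alpha\times\id\times\dots\times\id$, and the constraints $(1,1,3,\dots,k)^*$ from $xzx_3\dots x_k$ to $xxx_3\dots x_k$, say that
\begin{equation}\label{eq:T}
T\Bigl(\bigl(t_{xa}-\textstyle\sum_{b\in\alpha^{-1}(a)}t_{yb}\bigr)\,m\Bigr)=0,
\qquad
T\bigl((t_{xa}t_{xb}-\delta_{ab}t_{xa}h_z)\,m'\bigr)=0
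\end{equation}
for all monomials $m$ and $m'$ of degrees $k-1$ and $k-2$. Moreover, $T(h_zm)$ does not depend on $z\in X$. For $k\ge2$ this is the second equation with $a=b$, and for $k=1$ we have $T(h_z)=1$. Hence
\begin{equation}\label{eq:h}
T\bigl((h_x-h_z)\,m\bigr)=0 .
\end{equation}
Now fix $z$. For a monomial $g$, put $L(g)=T(g\,h_z^{k-\deg g})$ if $\deg g\le k$, and $L(g)=0$ otherwise. Then $L(1)=T(h_z^k)=1$. The polynomials multiplying $m$ and $m'$ in \eqref{eq:T} and \eqref{eq:h} are the axioms homogenized by $h_z$, so $L$ vanishes on $I_k$.

$(\Leftarrow)$ Put $f_{\bar x}(\bar a)=L(t_{\bar x\bar a})$. The values of $f_{\bar x}$ sum to $L(h_{x_1}\cdots h_{x_k})=1$. For a constraint $\bar x=\gamma(\bar y)$ and a value $\bar a$ of $\bar x$, it suffices to show that $S=\sum_{\bar b\in\gamma^{-1}(\bar a)}t_{\bar y\bar b}$ is congruent to $t_{\bar x\bar a}$. For type (1),
\[
S=\prod_{i=1}^k\ \sum_{b\in\alpha_i^{-1}(a_i)}t_{y_ib}\equiv t_{\bar x\bar a}.
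\]
For type (2), if $\sigma(i)=\sigma(i')$ and $a_i\ne a_{i'}$ for some $i,i'$, then $S=0\equiv t_{\bar x\bar a}$. Otherwise $a_i=b_{\sigma(i)}$ for a unique tuple $(b_j)_{j\in J}$, where $J$ is the image of $\sigma$, and
\[
S=\prod_{j\in J}t_{y_jb_j}\prod_{j\notin J}h_{y_j}\equiv\prod_{j\in J}t_{y_jb_j}\equiv\prod_{j\in J}t_{y_jb_j}^{|\sigma^{-1}(j)|}=t_{\bar x\bar a}.\qedhere
\]
\end{proof}

\subsection{Interpolation}

\begin{lem}\label{lem:interpolation}
For every design $L$ there is a list $c_1,\dots,c_N$ of common zeros of the linear axioms such that $L(g)=g(c_1)+\dots+g(c_N)$ for all $g$ of degree at most $k$.
\end{lem}

\begin{proof}
Since $L(1)=1$, no linear combination of linear axioms equals $1$, so they form a consistent linear system. Gaussian elimination yields free indeterminates $t_1,\dots,t_n$ and expresses each of the others, modulo the span of the linear axioms, as an affine polynomial in the free ones. For $e\in\{0,1\}^n$, let $\hat e$ be the solution of the system with $t_i=e_i$, and let
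\[
\chi_e=\prod_{i:\,e_i=1}t_i\prod_{i:\,e_i=0}(1-t_i).
\]

Given $g$ of degree at most $k$, substitute for the non-free indeterminates, and then replace $t_i^2$ by $t_i$ as long as possible. These steps never raise the degree, and they change neither $L(g)$ nor any value $g(\hat e)$. The result is a multilinear polynomial in $t_1,\dots,t_n$ with value $g(\hat e)$ at each $e\in\{0,1\}^n$, so it is $\sum_e g(\hat e)\chi_e$. Applying $L$ gives
\[
L(g)=\sum_{e\in\{0,1\}^n}L(\chi_e)\,g(\hat e).
\]
Read $L(\chi_e)$ as an integer in $\{0,\dots,p-1\}$ and put $\hat e$ on the list that many times.
\end{proof}

The degree of $\chi_e$ may exceed $k$. This does no harm: $L$ is defined on all of $\Zp[t]$, and the last step uses only its linearity.

\begin{proof}[Proof of Theorem~\ref{thm:vectors}]
By Lemma~\ref{lem:designs}, we may replace the left-hand side by the existence of a design. Given vectors $\vc v_x(a)\in\Zp^N$, write $g(\vc v)$ for the value of a polynomial $g$ in the ring $\Zp^N$ at $t_{xa}=\vc v_x(a)$.

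$(\Rightarrow)$ Let $L$ be a design, take the list from Lemma~\ref{lem:interpolation}, and put
\[
\vc v_x(a)=\bigl(t_{xa}(c_1),\dots,t_{xa}(c_N)\bigr),\qquad
\vc i=(1,\dots,1),\qquad
V=\{g(\vc v)\mid\deg g\le1\}.
\]
The linear axioms vanish in every coordinate, which gives (s) and the constraints of $\cD$. By the lemma, $\wt(g(\vc v))=L(g)$ whenever $\deg g\le k$. Taking $g=1$ gives (i). Taking for $g$ a quadratic axiom times $k-2$ affine polynomials gives (q). So $(V,\vc i,\vc v_x)_{x\in X}$ is a solution in $\VkZp$.

$(\Leftarrow)$ If $\cD$ is connected, all the triples in a solution share the same $(V,\vc i)$. Put $L(g)=\wt(g(\vc v))$. Then $L(1)=1$ by (i), and the linear axioms evaluate to the zero vector by (s) and the constraints. A monomial of degree at most $k-2$ evaluates to a product of exactly $k-2$ vectors of $V$, after padding with $\vc i$. So (q) covers the remaining generators of $I_k$, and $L$ is a design.

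In general, this gives a design $L_C$ for each component $C$. Put $L(\prod_C m_C)=\prod_C L_C(m_C)$, where $m_C$ is a monomial in the indeterminates of $C$. Each axiom involves only one component, so $L$ is a design for $\cD$.
\end{proof}

\subsection{An example}

Let $k=p=2$ and consider the unsatisfiable Boolean instance $x\le y$, $y\le z$, $z\le u$, $u<x$. A second-level solution to its LC instance is displayed in \cite[Section~3.2]{BHZ} as an $18\times18$ matrix. The linear axioms force $t_{x1}=1$ and $t_{u1}=0$, and leave only $t_1=t_{y1}$ and $t_2=t_{z1}$ free. The matrix gives $L(t_1)=1$, $L(t_2)=0$, and $L(t_1t_2)=1$. Hence $L(\chi_e)=1$ for $e=11,01,00$, and $L(\chi_{10})=0$.

We get vectors of length $3$, whose coordinates come from the assignments $xyzu=1110$, $1010$, $1000$. Each of the constraints $x\le y$ and $z\le u$ is violated by exactly two of them, and the errors cancel.

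\section{Proof of Theorem~\ref{thm:levels}}\label{sec:proof}

Fix $(\cE,s)$. The \emph{product} of probes $\beta_i\colon\cE_{z_i}\to A_i$ is
\[
[\beta_1,\dots,\beta_k]=(\beta_1\times\dots\times\beta_k)\cdot s_{z_1\dots z_k}\in\cR^{(A_1\times\dots\times A_k)}.
\]

\begin{lem}\label{lem:product}
The product has the following properties.
\begin{enumerate}
\item[(a)] $\gamma\cdot[\beta_1,\dots,\beta_k]=[\alpha_1\beta_{\sigma(1)},\dots,\alpha_k\beta_{\sigma(k)}]$ for every map $\gamma=(\alpha_1\times\dots\times\alpha_k)\circ\sigma^*$ defined on $A_1\times\dots\times A_k$.
\item[(b)] For given $A_1,\dots,A_k$, it depends only on the rows of $\beta_1,\dots,\beta_k$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $\gamma\circ(\beta_1\times\dots\times\beta_k)=(\alpha_1\beta_{\sigma(1)}\times\dots\times\alpha_k\beta_{\sigma(k)})\circ\sigma^*$ and $\sigma^*\cdot s_{\bar z}=s_{\bar z\circ\sigma}$.

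(b) The product equals $(\id\times\beta_2\times\dots\times\beta_k)\cdot\row(\beta_1)_{z_2\dots z_k}$, so it depends on its first factor only through the row. By (a) it also equals $\tau^*\cdot[\beta_{\tau(1)},\dots,\beta_{\tau(k)}]$ for any transposition $\tau$, so the same holds for every factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levels}]
$(\Rightarrow)$ Let $s$ be a solution to $\pow\cD$ in $\cR$, and let $\cE$ be the discrete instance with the variables and domains of $\cD$. Assign $(\cE,s,\row(\id_x))$ to $x$, where $\id_x$ is the identity probe at $x$. For a constraint $x=\alpha(y)$, the type (1) constraints $\alpha\times\id\times\dots\times\id$ say that $\row(\alpha\id_y)=\row(\id_x)$, which is what \eqref{eq:minor} requires.

$(\Leftarrow)$ Since $\cD$ is connected, a solution in $\lvl\cR$ has the form $(\cE,s,\row(\beta_x))_{x\in X}$ with a common fixed part. By \eqref{eq:minor}, $\row(\alpha\beta_y)=\row(\beta_x)$ for each constraint $x=\alpha(y)$. Put $r_{\bar x}=[\beta_{x_1},\dots,\beta_{x_k}]$. For any constraint \eqref{eq:general} of $\pow\cD$, Lemma~\ref{lem:product} gives
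\[
\gamma\cdot r_{\bar y}\overset{\text{(a)}}{=}[\alpha_1\beta_{y_{\sigma(1)}},\dots,\alpha_k\beta_{y_{\sigma(k)}}]\overset{\text{(b)}}{=}[\beta_{x_1},\dots,\beta_{x_k}]=r_{\bar x}.\qedhere
\]
\end{proof}

\section{Promise CSP}

For completeness, we derive the consequence for Promise CSPs \cite[Corollary~6.12]{BHZ}. The argument is the standard one with free structures~\cite{BBKO,CZ}, and we claim no novelty for it.

A \emph{template} is a pair $(\str A,\str B)$ of finite structures in a common finite relational signature, with a homomorphism $\str A\to\str B$. An \emph{instance} $\cI$ is a finite list of expressions $x_1\dots x_n\in R$. The LC instance $\lc(\cI)$ has the variables of $\cI$, each with domain $A$. For each expression it also has a variable $y$ with domain $R^{\str A}$ and the constraints $x_i=\pi_i(y)$, where $\pi_i$ is the $i$-th projection.

A test \emph{solves} $\PCSP(\str A,\str B)$ if every instance it accepts has a solution in $\str B$. The \emph{$\cM$-relaxation} accepts $\cI$ if $\lc(\cI)$ has a solution in $\cM$, and its \emph{$k$-th level} accepts $\cI$ if $\pow\lc(\cI)$ has one.

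The minion $\Pol(\str A,\str B)$ assigns to a finite set $D$ the homomorphisms $f\colon\str A^D\to\str B$, with $(\alpha\cdot f)(a)=f(a\circ\alpha)$. A \emph{minion homomorphism} is a natural transformation, that is, a family of maps $\xi$ with $\xi(\alpha\cdot m)=\alpha\cdot\xi(m)$.

\begin{prop}\label{prop:free}
The $\cM$-relaxation solves $\PCSP(\str A,\str B)$ if and only if there is a minion homomorphism $\cM\to\Pol(\str A,\str B)$.
\end{prop}

\begin{proof}
Let $\str F$ have universe $\cM^{(A)}$ and relations $R^{\str F}=\{(\pi_1\cdot m,\dots,\pi_n\cdot m)\mid m\in\cM^{(R^{\str A})}\}$. The relaxation accepts exactly the instances solvable in $\str F$. So it solves the PCSP if and only if every finite substructure of $\str F$ maps homomorphically to $\str B$. As $\str B$ is finite, by compactness this holds if and only if there is a homomorphism $\eta\colon\str F\to\str B$.

Given $\eta$, put $\xi(m)(a)=\eta(a\cdot m)$ for $m\in\cM^{(D)}$ and $a\colon D\to A$. This commutes with minor maps. A tuple in the relation $R$ of $\str A^D$ has the form $(\pi_i\rho)_i$ with $\rho\colon D\to R^{\str A}$, and $\xi(m)$ sends it to $(\eta(\pi_i\cdot(\rho\cdot m)))_i\in R^{\str B}$. Thus $\xi$ maps into $\Pol(\str A,\str B)$.

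Given $\xi$, put $\eta(m)=\xi(m)(\id_A)$ for $m\in\cM^{(A)}$. For $m\in\cM^{(R^{\str A})}$, the tuple $(\eta(\pi_i\cdot m))_i=(\xi(m)(\pi_i))_i$ lies in $R^{\str B}$, because $(\pi_i)_i$ lies in the relation $R$ of $\str A^{R^{\str A}}$.
\end{proof}

\begin{cor}
The $k$-th level of the $\cR$-relaxation solves $\PCSP(\str A,\str B)$ exactly when $\lvl\cR$ has a minion homomorphism to $\Pol(\str A,\str B)$. For $\cR=\cZ_p$, one may replace $\lvl\cR$ by $\VkZp$.
\end{cor}

\begin{proof}
If one of these tests accepts an instance, it accepts every connected component of it. An instance is solvable in $\str B$ as soon as its components are. So only connected instances matter, and Theorems~\ref{thm:levels} and~\ref{thm:vectors} reduce the claims to Proposition~\ref{prop:free}.
\end{proof}

\end{document}
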